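\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Eg}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\gt}[1]{\mathfrak{#1}}
\newcommand{\g}{\gt g}
\newcommand{\h}{\gt h}
\newcommand{\cG}{\mathcal G}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\AdS}{{\rm AdS}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sfd}{\mathsf d}
\newcommand{\sfi}{\mathsf i}
\newcommand{\ev}{{\rm ev}}
\newcommand{\od}{{\rm odd}}
\newcommand{\cyc}{\sum_{\rm cyc}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Contractible supergerbes]{Contractible geometrisation of the superstring in $\AdS_n\times\bS^n$\\ -- and a lifting theorem for supergerbes on curved spaces}
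\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A supersymmetric gerbe over a curved homogeneous superspace ought to reduce to its super-Minkowskian counterpart under the \.In\"on\"u--Wigner contraction. This was achieved in arXiv:1810.00856 for the super-0-brane in $\AdS_2\times\bS^2$ and left open for the superstring. We prove that, for every $p$, any Cartan--Eilenberg super-$p$-gerbe can be refined and gauge-transformed so as to contract to any prescribed graded gerbe of the limiting cocycle, up to abelian generators that decouple. For superstrings on semisymmetric superspaces, among them those of Zhou and of Metsaev and Tseytlin, we construct such a gerbe directly. It lives on a semidirect product of the supersymmetry group with a module, its curvature is the undeformed 3-cocycle, and its curving is given by Siegel's flat-space formula at every radius. On $\AdS_5\times\bS^5$, this limit cannot be reached without decoupling generators. Finally, we find an obstruction to the existence of any Cartan--Eilenberg supergerbe. It is the only one for strings when the body of the supersymmetry group is semisimple, and it rules out such gerbes for the M2-brane in $\AdS_4\times\bS^7$ and $\AdS_7\times\bS^4$.
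\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Wess--Zumino term of a Green--Schwarz super-$p$-brane in a homogeneous superspace $G/H$ is determined by a $G$-invariant closed $(p+2)$-form $\chi$. Its global definition calls for a $p$-gerbe of curvature $\chi$. In Refs.\,\cite{S17,S23}, Suszek proposed to build this gerbe inside the category of Lie supergroups. The surjective submersions of Murray's construction \cite{Mur} are then extensions of $G$, and all differential forms are invariant. He constructed such Cartan--Eilenberg (CaE) supergerbes over super-Minkowski space for $p\le2$, using the extended superspaces of Refs.\,\cite{Green,Siegel,CAIP}.

The curved models of Refs.\,\cite{MT,Zhou} were designed to reduce to the flat ones at infinite radius, and one wants the same of their gerbes. For the superstring this has proved difficult. The 3-cocycle on super-$\AdS_n\times\bS^n$ has an invariant primitive $B$ \cite{BBHZZ,RS}, but $B$ diverges in the normalisation in which $\chi$ has a finite non-zero limit. Two families of deformations of $\gt{su}(2,2|4)$ that might have cured this were excluded in Ref.\,\cite{S18a}.

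Ref.\,\cite{S18b}, which is our point of departure, then formulated a general scheme. One seeks an extension of the curved supersymmetry algebra in which some of the generators tend to those of the flat extension, together with an invariant primitive of $\chi$ that tends to the flat one. The scheme was carried out there for one 2-cocycle on super-$\AdS_2\times\bS^2$. The superstring was left for the future, with the expectation that its cocycle might have to be deformed. The general problem reappears as question (3) in the Introduction of Ref.\,\cite{S23}. We know of no curved solution with $p\ge1$.

The closest results for the string are due to Hatsuda, Kamimura and Sakaguchi. Ref.\,\cite{HKS} gives an $\AdS_3$ superalgebra that contracts to Green's algebra, but the 3-form changes and the extra fermions become dynamical. In Ref.\,\cite{HS2}, the closed leading term is subtracted from $B$, which restores the flat limit at the cost of invariance. In Ref.\,\cite{HS1} ({\it cp} also Ref.\,\cite{AIPV}), an enlarged flat algebra is obtained by expanding Maurer--Cartan forms, rather than by contracting an extension that exists at finite radius.

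The present paper contains three results.

First, \emph{compatibility with the contraction is never an obstruction} (Theorem \ref{thm:main}). Let $p$ be arbitrary and let $H$ act completely reducibly on the supersymmetry algebra. If $\chi$ has a CaE super-$p$-gerbe at all, then it has an equivalent one that contracts to any prescribed graded gerbe of the limiting cocycle. The statement concerns the whole gerbe, at the level of supergroups, and $\chi$ is not deformed. Besides the flat generators, the limit contains an abelian direct summand on which nothing depends. We call its elements \emph{spectators}.

Second, \emph{the scheme of Ref.\,\cite{S18b} can be realised for the superstring with an abelian kernel and with the flat formula for the primitive} (Theorems \ref{thm:string} and \ref{thm:gerbe}). This covers $\AdS_2\times\bS^2$, $\AdS_3\times\bS^3$, $\AdS_5\times\bS^5$ and $\AdS_4\times\mathbb{CP}^3$ with Ramond--Ramond flux. For $\AdS_5\times\bS^5$ we show that the spectators are necessary (Proposition \ref{prop:nomin}).

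Third, \emph{existence can fail}. Semisimple subalgebras give an obstruction for every $p$ (Theorem \ref{thm:obs}). For strings with a semisimple even subalgebra, it is the only one (Corollary \ref{cor:iff}).

\medskip
The material is arranged in the following way:
\begin{itemize}
\item in Section \ref{sec:setup}, we define CaE super-$p$-gerbes and their contractions;
\item in Section \ref{sec:lift}, we prove the lifting theorem;
\item in Section \ref{sec:ext}, we construct the flat and the curved superstring extensions;
\item in Section \ref{sec:geom}, we build the corresponding gerbes and list the backgrounds covered;
\item in Section \ref{sec:obs}, we derive the obstruction;
\item in Section \ref{sec:out}, we summarise and say what remains open;
\item in the Appendix, we fix signs and record two elementary lemmas.
\end{itemize}

\section{Contractions of homogeneous superspaces and supergerbes thereon}\label{sec:setup}

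Fix a connected Lie group $H$. An {\bf $H$-supergroup} is a finite-dimensional real Lie supergroup $G$ that contains $H$ as a closed subgroup and whose Lie superalgebra $\g=\g^\ev\oplus\g^\od$ is a completely reducible $H$-module. In particular, there is a reductive decomposition $\g=\h\oplus\gt t$. Morphisms restrict to the identity on $H$. An {\bf extension} is a morphism that is a surjective submersion.

We write $C^n(\g)$ for the even $H$-invariant Chevalley--Eilenberg $n$-cochains that vanish whenever an argument lies in $\h$. These are the even $G$-invariant $n$-forms on $G/H$. Obvious pullbacks are left implicit.

A {\bf weighting} of $\g$ is a finite exhaustive increasing filtration by $H$-stable sub-superspaces $F_i$, with rational indices $i\ge0$, such that
\[
F_0=\h\,,\qquad[F_i,F_{i'}]\subset F_{i+i'}\,.
\]
Split the filtration $H$-equivariantly, and let $\Delta_s$ act as $s^i$ on the summand of weight $i$. The rescaled bracket
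\[
[X,Y]_s=\Delta_s^{-1}[\Delta_sX,\Delta_sY]
\]
converges as $s\to0$ to the bracket $[\cdot,\cdot]_0$ of the associated graded algebra $\gr\g=\h\ltimes\gt n$, where $\gt n$ is nilpotent. This is the \.In\"on\"u--Wigner contraction. The contraction of Ref.\,\cite{S18b} has $s=R^{-1/2}$, with $R$ the radius, and the {\bf standard weights}: $1$ on $\gt q:=\g^\od$ and $2$ on $\gt p:=\gt t^\ev$.

A graded algebra $\h\ltimes\gt n$ is always integrated to $H\ltimes N$ with $N$ simply connected. We call such $H$-supergroups {\bf graded}. A filtration-preserving map is {\bf strict} if it is onto on every $F_i$, or equivalently if its associated graded map is onto.

A cochain $\beta$ has {\bf order $\ge w$} if $\beta(F_{i_1},\dots,F_{i_n})=0$ whenever $i_1+\dots+i_n<w$. This holds precisely when $\beta_s:=s^{-w}\Delta_s^*\beta$ converges as $s\to0$. The limit $\gr_w\beta\in C^n(\gr\g)$ is homogeneous of weight $w$.

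To treat all $p$ at once, we present gerbes as \v Cech--Deligne cocycles on hypercovers. Let $G_{-1}=G,G_0,G_1,\dots$ be $H$-supergroups with face morphisms $d_k:G_j\to G_{j-1}$, $0\le k\le j$, such that $d_kd_l=d_{l-1}d_k$ for $k<l$. Put $M_0=G$ and
\[
M_j=\{(x_0,\dots,x_j)\in G_{j-1}^{\,j+1}\ :\ d_kx_l=d_{l-1}x_k\ \text{for}\ k<l\}\,,
\]
so that $M_1=G_0\times_GG_0$. The $G_j$ form a {\bf hypercover} if each map $(d_0,\dots,d_j):G_j\to M_j$ is an extension. The $M_j$ are then $H$-supergroups (Lemma \ref{lem:cell}), with Lie superalgebras $\gt m_j$. Write $\delta=\sum_k(-1)^kd_k^*$. It commutes with $\sfd$ and squares to zero.

\begin{Def}\label{def:gerbe}
A {\bf CaE super-$p$-gerbe} $\cG$ over $G/H$ of curvature $\chi\in C^{p+2}(\g)$ consists of a hypercover $G_0,\dots,G_p$, cochains $\beta_j\in C^{p+1-j}(\g_j)$, and a homomorphism $c:M_{p+1}\to{\rm U}(1)$ trivial on $H$. With $\beta_{-1}:=\chi$ and $G_{p+1}:=M_{p+1}$, they are required to satisfy
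\[
\sfd\beta_j=\delta\beta_{j-1}\quad(0\le j\le p)\,,\qquad c^{-1}\sfd c=\sfi\,\delta\beta_p\,,\qquad\delta c=1\,.
\]
\end{Def}

All these data descend to the hypercover $G_j/H$ of $G/H$. A circle bundle $G_0/H\to G/H$ with an invariant connection $\beta_0$, obtained from a central extension as in Ref.\,\cite{S18b}, is an instance with $p=0$. A bundle gerbe in the category of Lie supergroups, as in Ref.\,\cite{S17}, is an instance with $p=1$. There $G_0$ is the surjective submersion, $\beta_0$ is the curving, $(G_1,\beta_1)$ is the circle bundle with connection, and $c$ encodes the groupoid product. We use ${\rm U}(1)$ where those papers use $\mathbb C^\times$.

Two operations preserve the curvature and the Deligne class. A {\bf refinement} is a pullback along a morphism of hypercovers over $G$. A {\bf gauge transformation} is a substitution
\begin{equation}\label{eq:gauge}
\beta_j\longmapsto\beta_j+\sfd\alpha_j+\delta\alpha_{j-1}\,,\qquad c\longmapsto c\,e^{\sfi\delta\alpha_p}\,.
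\end{equation}
Here $\alpha_{-1}=0$, $\alpha_j\in C^{p-j}(\g_j)$ for $0\le j<p$, and $\alpha_p:G_p\to\bR$ is a homomorphism trivial on $H$.

Now let $\g$ be weighted and let $\chi$ have order $\ge w>0$. A gerbe over $\gr G$ is {\bf graded} if its supergroups and face maps are graded and its cochains are homogeneous of weight $w$. Gerbes built by successive central extensions by homogeneous 2-cocycles are of this kind. In a graded gerbe, $c$ is determined by $\delta\beta_p$.

A {\bf weighting of $\cG$} is a weighting of the $\g_j$ for which every $\g_j\to\gt m_j$ is strict and every $\beta_j$ has order $\ge w$. By Lemma \ref{lem:cell}, the $\gr\g_j$ and $\gr_w\beta_j$ then form a graded gerbe $\gr\cG$ of curvature $\gr_w\chi$.

\begin{Def}\label{def:contr}
The gerbe $\cG$ {\bf contracts to} a graded gerbe $\cG^\flat$, with algebras $\g_j^\flat=\h\ltimes\gt n_j^\flat$, if it has a weighting with the following properties:
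\begin{enumerate}
\item $\gr\g_j=\h\ltimes(\gt n_j^\flat\oplus\gt z_j)$, where $\gt z_j$ is abelian and commutes with $\gt n^\flat_j$;
\item the projections along the $\gt z_j$ form a morphism of hypercovers over $\gr G$, along which $\cG^\flat$ pulls back to $\gr\cG$.
\end{enumerate}
The elements of $\gt z_j$ are the {\bf spectators}.
\end{Def}

Thus each space in the limit is the flat one times a supervector space, and no datum of the gerbe depends on the second factor. The algebraic notion implies the blow-up limit of Ref.\,\cite{S18b}.

\begin{Prop}\label{prop:blow}
Let $\cG$ be weighted. Let $\gt t_j\subset\g_j$ be the preimage of $\gt t$, and choose the summands of positive weight inside it. Use the blown-up coordinates
\[
e_s:\gt t_j\to G_j/H\,,\qquad X\mapsto\exp(\Delta_sX)H\,.
\]
In them, the face maps, the forms $s^{-w}\beta_j$ and the function $c^{\,s^{-w}}$ converge to the data of $\gr\cG$ as $s^{-w}\to\infty$ through the integers. The convergence is locally uniform, with all derivatives.
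\end{Prop}

\begin{proof}
The face maps read $\Delta_s^{-1}d_k\Delta_s$, and these linear maps tend to $\gr d_k$. By the Schur--Poincar\'e formula, $e_s^*(s^{-w}\beta_j)$ is the cochain $(\beta_j)_s$ evaluated on
\[
\sum_{m\ge0}\frac{(-[X,\cdot\,]_s)^m}{(m+1)!}\,\sfd X\,.
\]
This expression is entire in $X$ and in the structure constants of $[\cdot,\cdot]_s$, and the latter converge. Finally, $c^{\,s^{-w}}\circ e_s(X)=\exp\big(\sfi\,(\delta\beta_p)_s(X)\big)$.
\end{proof}

\section{Geometrisation compatible with contraction -- the lifting theorem}\label{sec:lift}

\begin{Thm}\label{thm:main}
Let $G$ be a weighted $H$-supergroup, let $p\ge0$, and let $\chi\in C^{p+2}(\g)$ be a cocycle of order $\ge w$.
\begin{enumerate}
\item There exists a graded CaE super-$p$-gerbe of curvature $\gr_w\chi$.
\item Let $\cG^\flat$ be any such graded gerbe, and let $\cG$ be any CaE super-$p$-gerbe of curvature $\chi$. Then a gauge transform of a refinement of $\cG$ contracts to $\cG^\flat$.
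\end{enumerate}
\end{Thm}

The idea is to subtract the divergent terms from a primitive, as Hatsuda and Sakaguchi did for the string \cite{HS2}, but to let the subtracted terms live on an independent nilpotent supergroup. The difference is then invariant. The nilpotent supergroups come from free Lie superalgebras, which were used to organise extensions of supertranslation algebras in Ref.\,\cite{GKP}. After replacing $s$ by a root of $s$, we may assume that $w$ and all the given weights are integers.

\subsection{One step of the geometrisation}

Let $V$ be a finite-dimensional completely reducible $H$-supermodule with positive weights. Let ${\rm Fr}(V)$ be the free Lie superalgebra on it, and put
\begin{equation}\label{eq:free}
\gt f=\h\ltimes{\rm Fr}(V)\,,\qquad\gt a=\gt f/\gt f_{>m}\,.
\end{equation}
The graded algebra $\gt a$ is finite-dimensional. It is completely reducible, because in characteristic zero tensor products of completely reducible modules are so. Let $A$ be its graded $H$-supergroup.

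\begin{Lem}\label{lem:free}
Let $\omega\in C^n(\gt a)$ be a cocycle whose homogeneous components have weights $\le m$. Then $\omega=\sfd\alpha$. For $n\ge2$, $\alpha$ lies in $C^{n-1}(\gt a)$. For $n=1$, it is a homomorphism $A\to\bR$ trivial on $H$.
\end{Lem}

\begin{proof}
In weights $\le m$, the complexes of $\gt a$ and $\gt f$ coincide. The enveloping algebra of ${\rm Fr}(V)$ is the tensor algebra $TV$, and
\[
0\to TV\otimes V\to TV\to\bR\to0
\]
is a free resolution. Hence $H^n({\rm Fr}(V))=0$ for $n\ge2$. Take a primitive weight by weight and project it onto the $H$-invariants. For $n=1$, integrate $\omega$ on the simply connected nilpotent factor of $A$.
\end{proof}

\begin{Lem}\label{lem:step}
Let $M$ be a weighted $H$-supergroup, and let $\lambda\in C^{n+1}(\gt m)$, $n\ge1$, have order $\ge w$. Suppose that
\begin{itemize}
\item $\lambda=\sfd b$ on an extension $E\to M$, with $b\in C^n(\gt e)$;
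\item $\gr_w\lambda=\sfd b^\flat$ on a graded extension $\gt e^\flat\to\gr\gt m$, with $b^\flat\in C^n(\gt e^\flat)$ of weight $w$.
\end{itemize}
Then there exist a graded $H$-supergroup $A$, a weighting of $\wh{\gt e}=\gt e\oplus\gt a$ (with $H$ embedded diagonally) and an $\alpha$ as in Lemma \ref{lem:free} such that:
\begin{enumerate}
\item $\wh{\gt e}\to\gt m$ is strict, and its associated graded map factors through a graded surjection $\rho:\gr\wh{\gt e}\to\gt e^\flat$;
\item $b+\sfd\alpha$ has order $\ge w$, and $\gr_w(b+\sfd\alpha)=\rho^*b^\flat$.
\end{enumerate}
\end{Lem}

\begin{proof}
In \eqref{eq:free}, let $V$ be the positive-weight part of $\gt e^\flat$. Take $m$ no smaller than $w$ or any weight of $V$. The tautological surjection $\gt f\to\gt e^\flat$ then factors through $\gt a$.

By complete reducibility, there is an even $H$-equivariant map $\iota:V\to\gt e$ with the following property. For $x\in V$ of weight $i$, the image of $\iota(x)$ in $\gt m$ lies in $F_i$ and represents the image of $x$ in $\gr\gt m$. Extend $\iota$ to a homomorphism $\gt f\to\gt e$. The composite $\gt f\to\gt m$ preserves the filtrations. Its associated graded map equals $\gt f\to\gt e^\flat\to\gr\gt m$, since the two agree on generators.

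Let ${\rm pr}:\gt f\to\gt a$ be the projection, and set
\[
F_i\wh{\gt e}=(\iota,{\rm pr})(\gt f_{\le i})\quad(i\le m)\,,\qquad F_{m+1}\wh{\gt e}=\wh{\gt e}\,.
\]
This is a weighting, and $\wh{\gt e}\to\gt m$ preserves it because $F_m\gt m=\gt m$. As ${\rm pr}$ is injective on $\gt f_{\le m}$, the quotient of $\gr\wh{\gt e}$ by its part of weight $m+1$ is $\gt a$. Let $\rho$ be the composite $\gr\wh{\gt e}\to\gt a\to\gt e^\flat$. This proves (1).

Let $b_i$ be the component of weight $i$ of the cochain $\iota^*b$ on $\gt f$. The differential of $\gt f$ preserves weights. Therefore $\sfd b_i=0$ for $i<w$, and $\sfd b_w=\gr_w\lambda=\sfd b^\flat$. It follows that
\[
\omega=b^\flat-\sum_{i\le w}b_i
\]
is a cocycle on $\gt a$, and $\omega=\sfd\alpha$ by Lemma \ref{lem:free}. The pullback of $b+\omega$ to $\gt f$ is $b^\flat+\sum_{i>w}b_i$. Since $F_i\wh{\gt e}$ is the image of $\gt f_{\le i}$ for $i\le w$, this proves (2).
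\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

For (1), suppose that the levels below $j\le p$ have been built. Then $\delta\beta^\flat_{j-1}$ is a cocycle on $\gt m^\flat_j$ of weight $w$ and degree $p+2-j\ge2$. Apply Lemma \ref{lem:free}, with $V$ the positive-weight part of $\gt m_j^\flat$ and $m$ large, to obtain $G_j^\flat$ and $\beta_j^\flat$. At the end, the closed 1-cochain $\delta\beta_p^\flat$ integrates to $c^\flat$. We have $\delta c^\flat=1$ because this homomorphism of a connected supergroup has zero differential.

We prove (2) in two steps.

\medskip
\noindent\emph{Step 1: lifting.} We construct, level by level,
\begin{itemize}
\item a hypercover $\wh G_j$ with a weighting for which the $\wh\g_j\to\wh{\gt m}_j$ are strict;
\item morphisms of hypercovers $\psi:\wh G_j\to G_j$ and $\rho:\gr\wh\g_j\to\g^\flat_j$;
\item gauge parameters $\alpha_j$.
\end{itemize}
We require that $\wh\beta_j:=\psi^*\beta_j+\sfd\alpha_j+\delta\alpha_{j-1}$ have order $\ge w$, with $\gr_w\wh\beta_j=\rho^*\beta_j^\flat$. At level $-1$ we take the identity maps.

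Suppose that this has been done below level $j\le p$. By Lemma \ref{lem:cell}, $\rho$ induces a map $\gr\wh{\gt m}_j\to\gt m_j^\flat$. Apply Lemma \ref{lem:step} to $M=\wh M_j$ and $\lambda=\delta\wh\beta_{j-1}$, with
\[
E=\wh M_j\times_{M_j}G_j\,,\quad b=\beta_j+\delta\alpha_{j-1}\,,\qquad\gt e^\flat=\gr\wh{\gt m}_j\times_{\gt m_j^\flat}\g_j^\flat\,,\quad b^\flat=\beta_j^\flat\,.
\]
Its hypotheses hold because
\[
\sfd b=\delta(\psi^*\beta_{j-1}+\sfd\alpha_{j-1})=\lambda\,,\qquad\sfd b^\flat=\delta\rho^*\beta^\flat_{j-1}=\gr_w\lambda\,.
\]
Put $\wh G_j=E\times A$ and $\alpha_j=\alpha$, and define $\psi$ and $\rho$ by the projections to $G_j$ and $\g_j^\flat$. The degree $n=p+1-j$ equals $1$ exactly for $j=p$, so the $\alpha_j$ are of the type required in \eqref{eq:gauge}.

With $\wh c=\psi^*c\cdot e^{\sfi\delta\alpha_p}$, we obtain a weighted gauge transform $\wh\cG$ of $\psi^*\cG$ such that $\gr\wh\cG=\rho^*\cG^\flat$. By construction,
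\begin{equation}\label{eq:onto}
\gr\wh\g_j\longrightarrow\gr\wh{\gt m}_j\times_{\gt m_j^\flat}\g_j^\flat\quad\text{is onto.}
\end{equation}
Lemma \ref{lem:cell} then shows that $\rho$ is onto at every level.

\medskip
\noindent\emph{Step 2: decoupling.} We turn the kernel of $\rho$ into spectators by lowering its weights slightly. On each $\wh\g_j$, and for each integer $i\ge1$ up to the top weight, let $F_i^-\subset F_i$ be the preimage of $\ker\rho$ under $F_i\to F_i/F_{i-1}$. Insert $F_i^-$ into the filtration at the weight $i-\varepsilon i^2$, where $\varepsilon>0$ is small and rational. The filtration of $\g$ does not change.

Since $\ker\rho$ is an ideal, $[F_i^-,F_{i'}]\subset F^-_{i+i'}$. For $i,i'\ge1$ we have
\[
i+i'-\varepsilon(i+i')^2<(i-\varepsilon i^2)+(i'-\varepsilon i'^2)\,.
\]
If $i+i'$ exceeds the top weight, then so does the right-hand side for small $\varepsilon$. Hence the new filtration is a weighting. Moreover, in its associated graded algebra, $\gt z_j=\bigoplus_iF_i^-/F_{i-1}$ commutes with every element of positive weight. The remaining part $\bigoplus_iF_i/F_i^-$ is a subalgebra, which $\rho$ identifies with $\gt n_j^\flat$.

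The face maps preserve the $F_i^-$. To check strictness, take $x\in F_i^-\wh{\gt m}_j$. By \eqref{eq:onto}, the pair $(\gr x,0)$ lifts to $\gr\wh\g_j$. So $x$ lifts to $F_i^-\wh\g_j$ modulo $F_{i-1}\wh{\gt m}_j$, and the latter space lifts as well.

Finally, evaluate $\wh\beta_j$ on arguments from $F_{i_1},\dots,F_{i_n}$.
\begin{itemize}
\item If $\sum_k i_k<w$, the value is zero.
\item If $\sum_k i_k=w$, it is given by $\rho^*\beta^\flat_j$, so it vanishes when some argument lies in $F^-_{i_k}$.
\item If $\sum_k i_k\ge w+1$, the sum of the new weights still exceeds $w$ for small $\varepsilon$.
\end{itemize}
Thus $\wh\beta_j$ has order $\ge w$ for the new weights, and its limit is $\beta_j^\flat$. \qed

\begin{Eg}
Let $\lambda$ be the differential of a character $H\to{\rm U}(1)$, regarded as a real functional, and let $\theta^\h$ be the $\h$-part of the Maurer--Cartan form of $G$. The 2-cocycle $\sfd\lambda(\theta^\h)$ has a CaE super-0-gerbe with $G_0=G\times H$ and $\beta_0=\lambda(\theta^\h)-\lambda(h^{-1}\sfd h)$, where $c$ is given by the character. On super-$\AdS_2\times\bS^2$, the theorem therefore applies to $\sfd(a\,\theta^{01}+b\,\theta^{23})$ for all real $a$ and all quantised $b$. Ref.\,\cite{S18b} treats the case $b=0$ directly, without spectators.
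\end{Eg}

\section{Integrable superstring extensions of supersymmetry algebras}\label{sec:ext}

The extensions of Section \ref{sec:lift} have non-abelian kernels, and their primitives involve the spectators at finite radius. For the string, both features can be removed. In this section and the next, $\g=\h\oplus\gt q\oplus\gt p$ carries the standard weights. We write $|X|$ for the weight of a homogeneous $X\in\gt t=\gt q\oplus\gt p$, and put $EX=|X|\,X$.

Let $\chi\in C^3(\g)$ be a cocycle. Being even, it has order $\ge4$, and $\chi_0:=\gr_4\chi$ is its component on $\gt q\times\gt q\times\gt p$. Formulae are written using the even rule recalled in the Appendix.

\subsection{The flat superstring algebra}

Give $\gt p^*$ weight $2$ and $\gt q^*$ weight $3$. Define $\wt\g^\flat=\gr\g\oplus\gt t^*$, with $\gt t^*$ abelian and with the natural action of $\h$, by
\begin{equation}\label{eq:flat}
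[X,Y]^\flat=[X,Y]_0+\tfrac14\,\chi_0(X,Y,E\,\cdot\,)\,,\qquad[X,\xi]^\flat=-\tfrac12\,\xi([X,\cdot\,]_0)
\end{equation}
for $X,Y\in\gt t$ and $\xi\in\gt t^*$. Put
\begin{equation}\label{eq:siegel}
\beta^\flat(X+\xi,Y+\zeta)=\zeta(X)-\xi(Y)\,.
\end{equation}
In terms of the Maurer--Cartan forms $\theta^A$ along $\gt t$ and $\eta_A$ along $\gt t^*$, this is the bilinear Wess--Zumino term $\theta^A\wedge\eta_A$ of Siegel \cite{Siegel}.

\begin{Lem}
The brackets \eqref{eq:flat} define a graded extension of $\gr\g$, and $\sfd\beta^\flat=\chi_0$.
\end{Lem}

\begin{proof}
The brackets are $H$-equivariant and the top weight is $3$. So the Jacobi identity needs checking only on $X_1,X_2,X_3\in\gt q$. The Jacobiator lies in $\gt q^*$, and its value on $Z\in\gt q$ is
\[
\tfrac14\cyc\big(\chi_0([X_1,X_2]_0,X_3,Z)+\chi_0(X_1,X_2,[X_3,Z]_0)\big)\,.
\]
This vanishes by \eqref{eq:d3}, since $\chi_0$ is closed.

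The cochain $\sfd\beta^\flat$ has weight $4$. On $X,Y,Z\in\gt t$ it equals $\frac14\cyc\chi_0(X,Y,EZ)=\chi_0(X,Y,Z)$. On $X,Y\in\gt q$ and $\xi\in\gt p^*$ it equals $-(1-\frac12-\frac12)\,\xi([X,Y]_0)=0$. There are no other components of weight $4$.
\end{proof}

\begin{Eg}\label{eg:II}
For a type II string, $\gt q=\gt q_+\oplus\gt q_-$ with $[\gt q_+,\gt q_-]_0=0$. Up to normalisation,
\[
\chi_0(X,Y,Z)=2\langle[X,\sigma Y]_0,Z\rangle\,,\qquad X,Y\in\gt q\,,\ Z\in\gt p\,,
\]
where $\sigma=\pm1$ on $\gt q_\pm$ and $\langle\cdot,\cdot\rangle$ is the metric. Write $Z_\pm=Z\pm\langle Z,\cdot\,\rangle\in\gt p\oplus\gt p^*$. For $X,Y\in\gt q_\pm$, Eq.\,\eqref{eq:flat} becomes
\[
[X,Y]^\flat=([X,Y]_0)_\pm\,,\qquad[X,Z_\pm]^\flat=\mp\langle[X,\cdot\,]_0,Z\rangle\,,\qquad[X,Z_\mp]^\flat=0\,.
\]
These are two commuting copies of Green's algebra \cite{Green}. Together they form the known Lorentz-covariant type II string algebra, {\it cp} \cite[Eqs.\,(2.28) and (2.31)]{HS1}.
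\end{Eg}

\subsection{A contractible extension of the curved algebra}

\begin{Thm}\label{thm:string}
Assume that $\gt t$ contains no non-zero $H$-invariant vector, and that $\chi=\sfd B$ with $B\in C^2(\g)$. Then there are a finite-dimensional $G$-module $V$, a weighting of $\wt\g=\g\ltimes V$ and a cochain $\beta\in C^2(\wt\g)$ such that:
\begin{enumerate}
\item $\sfd\beta=\chi$;
\item $\wt\g\to\g$ is strict, and $\gr\wt\g$ is the sum of $\wt\g^\flat$ and spectators;
\item in a splitting of the weighting, $\beta$ is given by formula \eqref{eq:siegel}, so that $\beta_s=\beta^\flat$ for every $s$.
\end{enumerate}
\end{Thm}

The extension is split. What matters is the choice of a complement to $V$ that is not a subalgebra.

\begin{proof}
\emph{Step 1: the module.} Let $V$ be the space of polynomial functions of degree $\le3$ on the supervector space ${\rm End}\,\g$, on which $G$ acts by conjugation. Put $W=V^*$, and write $v(u)$ for the pairing of $v\in V$ with $u\in W$. Thus $(Xv)(u)=-v(Xu)$. Let $\Pi$ be the projector onto $\h$ along $\gt t$, and let $o\in W$ be evaluation at $\Pi$. The vector $o$ is even and fixed by $H$.

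Write $(X_1\cdots X_k)$ for the symmetrised product in $U(\g)$. We claim that the map
\begin{equation}\label{eq:jets}
S^{\le3}\gt t\to W\,,\qquad X_1\cdots X_k\mapsto(X_1\cdots X_k)\,o\,,
\end{equation}
is injective. Consider $X\mapsto e^{\ad X}\Pi e^{-\ad X}$ on $\gt t$. Its differential at $0$ is $X\mapsto[\ad X,\Pi]$, and this operator sends $J\in\h$ to $[X,J]$. As $\gt t$ has no invariants, the differential is injective. Hence some affine functions on ${\rm End}\,\g$ pull back to local coordinates on $\gt t$ centred at $0$. Every 3-jet at $0$ is therefore the jet of a function
\[
X\longmapsto v(e^Xo)=\sum_k\tfrac1{k!}\,v(X^ko)\,,\qquad v\in V\,.
\]
So the transpose of \eqref{eq:jets} is onto, which proves the claim.

\medskip
\noindent\emph{Step 2: the complement.} Let $\varphi:\g\to V$ be an even $H$-equivariant map with $\varphi(\h)=0$. Put $\wh X=X+\varphi(X)$. Then
\[
[\wh X,\wh Y]=\wh{[X,Y]}+\kappa(X,Y)\,.
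\]
Writing the argument from $W$ after a semicolon, we have
\begin{equation}\label{eq:kappa}
\kappa(X,Y;u)=\varphi(X;Yu)-\varphi(Y;Xu)-\varphi([X,Y];u)\,.
\end{equation}
Equivariance gives $\kappa(\h,\cdot\,)=0$. The Jacobi identity of $\wt\g$ gives
\begin{equation}\label{eq:jac}
\cyc\big(\kappa([X_1,X_2],X_3;u)+\kappa(X_1,X_2;X_3u)\big)=0\,.
\end{equation}
We shall choose $\varphi$ so that
\begin{align}
\varphi(X;o)=0\,,\quad\kappa(X,Y;o)&=B(X,Y)&&(X,Y\in\gt t)\,,\label{eq:k0}\\
\kappa(X,Y;Zo)&=\tfrac{|Z|}{|X|+|Y|+|Z|}\,\chi(X,Y,Z)&&(X,Y,Z\in\gt t\ \text{homogeneous})\,,\label{eq:k1}\\
\kappa(X,Y;(ZZ')o)&=0&&(X,Y,Z,Z'\in\gt q)\,.\label{eq:k2}
\end{align}

Let $\varphi(X)$ vanish on an $H$-stable complement of the image of \eqref{eq:jets}. By Step 1, the invariant tensors
\[
\varphi_k(Y;X_1,\dots,X_k)=\varphi\big(Y;(X_1\cdots X_k)o\big)\,,\qquad0\le k\le3\,,
\]
can be prescribed freely. The Poincar\'e--Birkhoff--Witt theorem and $\h\,o=0$ show that
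\begin{equation}\label{eq:triang}
\kappa\big(X,Y;(Z_1\cdots Z_{k-1})o\big)=-\partial\varphi_k(X,Y;Z_1,\dots,Z_{k-1})+(\text{terms in }\varphi_0,\dots,\varphi_{k-1})\,,
\end{equation}
where $\partial$ is the Koszul differential of Lemma \ref{lem:koszul}. By that lemma, the choice of $\varphi_k$ lets us add any $\partial$-closed invariant tensor to the left-hand side. It does not affect the conditions of lower order.

Take $\varphi_0=0$ and $\varphi_1(Y;X)=-\frac12B(X,Y)$. This gives \eqref{eq:k0}.

Next, Eq.\,\eqref{eq:jac} with $u=o$ gives, for any $\varphi_2$,
\[
\cyc\kappa(X_1,X_2;X_3o)=-\cyc B([X_1,X_2],X_3)=\chi(X_1,X_2,X_3)\,.
\]
The right-hand side of \eqref{eq:k1} has the same cyclic sum. So the difference of the two sides of \eqref{eq:k1} is $\partial$-closed, and we choose $\varphi_2$ to cancel it.

Finally, let $T(X,Y;Z,Z')$ denote the left-hand side of \eqref{eq:k2}. Use \eqref{eq:jac} with $u=Zo$ and all arguments in $\gt q$. Insert $X_3Zo=(X_3Z)o+\frac12[X_3,Z]o$ and apply \eqref{eq:k1}. The $\h$-components of the brackets drop out, and \eqref{eq:d3} gives
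\[
\cyc T(X_1,X_2;X_3,Z)=-\tfrac14\cyc\big(\chi([X_1,X_2],X_3,Z)+\chi(X_1,X_2,[X_3,Z])\big)=0\,.
\]
So $T$ is $\partial$-closed on $\gt q$. We cancel it by a $\varphi_3$ supported on $\gt q$.

\medskip
\noindent\emph{Step 3: the primitive.} For $A=X+v\in\wt\g$, put $\eta(A)=v-\varphi(X)$ and $\alpha(A)=v(o)$. With $A'=Y+v'$, define
\[
\beta(A,A')=\eta(A')(Xo)-\eta(A)(Yo)\,.
\]
Both $\alpha$ and $\beta$ are $H$-invariant and vanish on $\h$. We have
\[
\sfd\alpha(A,A')=-(Xv'-Yv)(o)=v'(Xo)-v(Yo)\,.
\]
Together with \eqref{eq:kappa} and \eqref{eq:k0}, this gives
\begin{equation}\label{eq:beta}
\beta=B+\sfd\alpha\,,
\end{equation}
which proves (1).

\medskip
\noindent\emph{Step 4: the contraction.} Let $K\subset W$ be the even subspace spanned by the $(ZZ')o$ with $Z,Z'\in\gt q$. By Step 1, there is an $H$-stable decomposition $W=\gt t\,o\oplus K\oplus L$ with $o\in L$. Dually, $V=\gt t^*\oplus K^*\oplus L^*$. Assign the weights
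\[
\begin{array}{c|ccccc|ccc}
\text{summand}&\h&\wh{\gt q}&\wh{\gt p}&\gt p^*&\gt q^*&(L^*)^\ev&(L^*)^\od&K^*\\ \hline
\text{weight}&0&1&2&2&3&3/2&2&5/2
\end{array}
\]
Since $\eta$ is the projection onto $V$ along $\h\oplus\wh{\gt t}$, the cochain $\beta$ is given by \eqref{eq:siegel}. This is (3).

Each summand is $H$-stable and $V$ is abelian. No weight exceeds $3$, so a bracket of total weight greater than $3$ respects the filtration and vanishes in the limit. There remain the brackets of $\wh X$, for $X\in\gt q$, with elements of weight $1$, $3/2$ or $2$.
\begin{itemize}
\item With $\wh Y$, $Y\in\gt q$ (total weight $2$). The $K^*$-component vanishes by \eqref{eq:k2}. The components along $\h$ and $(L^*)^\ev$ have lower weight. Those along $\wh{\gt p}$ and $\gt p^*$ reproduce \eqref{eq:flat}, by \eqref{eq:k1}.
\item With $\wh Y$, $Y\in\gt p$ (total weight $3$). Only the $\gt q^*$-component survives. It reproduces \eqref{eq:flat}, again by \eqref{eq:k1}.
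\item With $v\in\gt p^*$ (total weight $3$). Only the $\gt q^*$-component survives. As $v$ annihilates $K$, it is $Z\mapsto-v(XZo)=-\frac12v([X,Z]o)$, as in \eqref{eq:flat}.
\item With $v\in(L^*)^\ev$ (total weight $5/2$). The $\gt q^*$-component vanishes, because $XZo\in\gt p\,o\oplus K$ for $Z\in\gt q$. So the bracket lies in $(L^*)^\od$, which has lower weight.
\item With $v\in(L^*)^\od$ (total weight $3$). The bracket is even, so it has weight at most $5/2$.
\end{itemize}
The table therefore defines a weighting, and $\wt\g\to\g$ is strict. The limit consists of $\wt\g^\flat$ and the spectators $K^*\oplus L^*$. This proves (2).
\end{proof}

\subsection{The necessity of spectators}

A contraction does not change the $H$-module structure of the kernel of an extension. Without spectators, the kernel would thus have to be $\gt t^*$ for the algebra \eqref{eq:flat}, or a purely odd spinor module for an extension of Green's type. On $\AdS_5\times\bS^5$ both are impossible, whatever the brackets. This complements the negative results obtained for particular ans\"atze in Ref.\,\cite{S18a}.

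\begin{Prop}\label{prop:nomin}
Let $\g=\gt{psu}(2,2|4)$ and $\h=\gt{so}(4,1)\oplus\gt{so}(5)$. Let $\gt z$ be the kernel of an extension $\wt\g\to\g$. Then $\gt z^\ev$ is not isomorphic to $\gt p^*$ as an $\h$-module. If $\gt z^\ev=0$, then $\h$ acts trivially on $\gt z$.
\end{Prop}

\begin{proof}
Complexify, so that $\g^\ev=\gt{sl}_4\oplus\gt{sl}_4$ and $\gt p^*=(\mathbf5,\mathbf1)\oplus(\mathbf1,\mathbf5)$. Suppose that $\gt z^\ev\cong\gt p^*$, and let $\gt l$ be the quotient of $\gt z^\ev$ by its radical. Derivations of $\gt l$ are inner, so the action of $\h$ defines an equivariant map $\h\to\gt l$. This map is zero, because $\gt p^*$ contains neither $(\mathbf{10},\mathbf1)$ nor $(\mathbf1,\mathbf{10})$. Thus $\gt l$ is a trivial module. As $\gt p^*$ has no trivial constituent, $\gt l=0$.

Hence $\gt z^\ev$ is solvable. By the Levi--Malcev theorem, $\h$ lies in a Levi subalgebra of $\wt\g^\ev$, and the latter maps isomorphically onto $\g^\ev$. The subspace $(\mathbf5,\mathbf1)\subset\gt z^\ev$ is the fixed space of the second $\gt{so}_5$, so it is preserved by the first $\gt{sl}_4$. But $\gt{sl}_4$ has no irreducible module of dimension $5$. This contradiction proves the first claim.

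If $\gt z^\ev=0$, then $[\wt\g^\od,\gt z]=0$ by parity. Moreover, $\wt\g^\ev=[\wt\g^\od,\wt\g^\od]$, since the same holds for $\g$. So $\gt z$ is central.
\end{proof}

\section{Geometrisations of the superstring 3-cocycles}\label{sec:geom}

\subsection{The flat super-1-gerbe}

Let $G_0^\flat$ integrate $\wt\g^\flat$, and put $\beta^\flat_0=\beta^\flat$. The 2-cocycle $\delta\beta^\flat$ defines a central extension $\g_1^\flat$ of $\gt m_1^\flat$ by a generator of weight $4$. The 1-cochain $\beta_1^\flat$ dual to that generator satisfies $\sfd\beta_1^\flat=\delta\beta^\flat$. The closed cochain $\delta\beta_1^\flat$ integrates to $c^\flat$.

\begin{Def}
The graded CaE super-1-gerbe $\cG^\flat_{\rm S}$ so obtained is the {\bf Siegel gerbe} of $\chi_0$.
\end{Def}

This is the recipe of Ref.\,\cite{S17}, applied to the algebra \eqref{eq:flat}.

\subsection{The contractible super-1-gerbe over the curved superspace}

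Keep the notation of Theorem \ref{thm:string}. The algebra $\wt\g$ integrates to $G_0=V\rtimes G$, with $(v,g)(v',g')=(v+gv',gg')$. Put
\[
Y=G_0/H=V\times G/H\,,\qquad f:G/H\to W\,,\quad f(gH)=g\,o\,.
\]
The $V$-part of the Maurer--Cartan form of $G_0$ is $g^{-1}\sfd v$, so $\alpha=(\sfd v)(f)$.

\begin{Thm}\label{thm:gerbe}
Under the assumptions of Theorem \ref{thm:string}, the following data define a CaE super-1-gerbe of curvature $\chi$ that contracts to $\cG^\flat_{\rm S}$:
\begin{itemize}
\item the surjective submersion $Y\to G/H$, with the curving $\beta=\theta^A\wedge\eta_A$;
\item the circle bundle $Y^{[2]}\times\bR/2\pi\mathbb Z$ over $Y^{[2]}=V\times V\times G/H$, with fibre coordinate $\tau$ and connection $\sfd\tau+(\sfd v_2-\sfd v_1)(f)$;
\item the groupoid product given by addition in $\tau$.
\end{itemize}
\end{Thm}

\begin{proof}
In the language of Definition \ref{def:gerbe}, the data are
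\[
G_1=M_1\times\bR\,,\qquad\beta_0=\beta\,,\qquad\beta_1=\sfd\tau+\delta\alpha\,,\qquad c=e^{\sfi\delta\tau}\,.
\]
By \eqref{eq:beta}, they arise from the trivial gerbe $(B,0,1)$ by refinement and the gauge transformation $(\alpha_0,\alpha_1)=(\alpha,\tau)$. So they form a gerbe of curvature $\chi$.

Level $0$ contracts by Theorem \ref{thm:string}. At level $1$, split $\g_1=\ker\beta_1\oplus\bR\,\partial_\tau$. Give $\ker\beta_1\cong\gt m_1=\h\oplus\wh{\gt t}\oplus V\oplus V$ the weights of the table, and give $\partial_\tau$ weight $4$. The $\partial_\tau$-component of the bracket is $-\sfd\beta_1=-\delta\beta$. By Theorem \ref{thm:string}(3), it is homogeneous of weight $4$ and equals $-\delta\beta^\flat$. Hence $\gr\g_1$ consists of $\g_1^\flat$ and two copies of the spectators, and $\gr_4\beta_1=\beta_1^\flat$.
\end{proof}

\begin{Rem}
At each finite radius, this gerbe is gauge-equivalent to the trivial one with curving $B$, which is the gerbe of Ref.\,\cite{S18a} in the case of $\AdS_5\times\bS^5$. The closed-string amplitude is therefore unchanged, and the coordinates $v$ carry no dynamics. The equivalence does not survive the limit, because $\alpha$ has weight $3/2<4$.
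\end{Rem}

Recall that $G/H$ is {\bf semisymmetric} if $\g=\h\oplus\gt q_+\oplus\gt p\oplus\gt q_-$ is $\mathbb Z_4$-graded, with degrees $0,1,2,3$, and carries an invariant metric $\langle\cdot,\cdot\rangle$ of degree $0$. Let $\sigma=\pm1$ on $\gt q_\pm$. The primitive of Refs.\,\cite{BBHZZ,RS} is $B(X,Y)=\langle\sigma X,Y\rangle$ on $\gt q$, extended by zero. Invariance of the metric gives
\[
\sfd B(X,Y,Z)=2\langle[X,\sigma Y],Z\rangle\,,\qquad X,Y\in\gt q\,,\ Z\in\gt p\,,
\]
and the other components of $\sfd B$ vanish. This is the Green--Schwarz cocycle of the coset model, and its limit is that of Example \ref{eg:II}. The following semisymmetric superspaces ({\it cp} Ref.\,\cite{Zar}) have no $H$-invariant vectors in $\gt t$:
\[
\begin{array}{l|l|l}
\text{body}&\g&\h\\ \hline
\AdS_2\times\bS^2&\gt{psu}(1,1|2)&\gt{so}(1,1)\oplus\gt{so}(2)\\
\AdS_3\times\bS^3&\gt{psu}(1,1|2)^{\oplus2}&\gt{so}(2,1)\oplus\gt{so}(3)\\
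\AdS_5\times\bS^5&\gt{psu}(2,2|4)&\gt{so}(4,1)\oplus\gt{so}(5)\\
\AdS_4\times\mathbb{CP}^3&\gt{osp}(6|4)&\gt{so}(3,1)\oplus\gt u(3)
\end{array}
\]
The first and third algebras are those denoted $\gt{su}(1,1|2)_2$ and $\gt{su}(2,2|4)$ in Ref.\,\cite{S18b}. Theorem \ref{thm:gerbe} gives

\begin{Cor}
On each of these superspaces, the undeformed Green--Schwarz 3-cocycle is the curvature of a CaE super-1-gerbe that contracts to the Siegel gerbe of the limiting flat superspace.
\end{Cor}

Any other graded gerbe of the flat cocycle can be reached through Theorem \ref{thm:main}.

\section{The obstruction to geometrisation}\label{sec:obs}

Theorem \ref{thm:main} reduces the problem of contractible geometrisation to that of existence. For Lie algebras, it has been known since Hochschild's work \cite{Hoch} that restriction to semisimple subalgebras obstructs the trivialisation of a class by finite-dimensional means. We need a relative version for whole gerbes. For Lie algebras $\gt k\subset\gt s$, let $C^\bullet(\gt s,\gt k)$ be the relative Chevalley--Eilenberg complex.

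\begin{Thm}\label{thm:obs}
Let $\gt k\subset\h$ and $\gt s\subset\g^\ev$ be semisimple subalgebras with $\gt k\subset\gt s$, where $\gt k=0$ is allowed. If $\chi$ is the curvature of a CaE super-$p$-gerbe, then $\chi|_{\gt s}$ is exact in $C^\bullet(\gt s,\gt k)$.
\end{Thm}

\begin{proof}
We first choose semisimple subalgebras $\gt s_j\subset\g_j^\ev$ that contain $\gt k$ and form a hypercover of $\gt s_{-1}=\gt s$. Suppose that they are given below level $j$. Their algebra of matching families $\gt m'_j\subset\gt m_j$ is semisimple by Lemma \ref{lem:cell}. By the Levi--Malcev theorem, its preimage in $\g_j^\ev$ has a Levi subalgebra $\gt s_j$ containing $\gt k$. This subalgebra maps onto $\gt m'_j$, because the radical maps to zero. Restrict all the $\beta_j$ to the $\gt s_j$. The closed 1-cochain $\delta\beta_p$ vanishes on the semisimple algebra $\gt s_{p+1}$.

Next, we show that $\delta$ is exact on $C^n(\gt s_j,\gt k)$ for $-1\le j\le p$. Let $U_j\subset\gt s_j$ be the preimage of a $\gt k$-stable complement of $\gt k$ in $\gt s$. The $U_j$ form a hypercover of $\gt k$-modules, and $C^n(\gt s_j,\gt k)=(\Lambda^nU_j^*)^{\gt k}$. Define equivariant maps $\ell:U_j\to U_{j+1}$ with $d_0\ell={\rm id}$ and $d_{k+1}\ell=\ell d_k$ by induction on $j$. The tuple $(x,\ell d_0x,\dots,\ell d_jx)$ is a matching family, and we lift it to $U_{j+1}$ by an equivariant linear section. Then $\ell^*\delta+\delta\ell^*={\rm id}$, which proves exactness.

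Now suppose that $\delta\beta_j=0$, as is the case for $j=p$. Write $\beta_j=\delta\gamma$. Then $\delta(\beta_{j-1}-\sfd\gamma)=0$. If $j\ge1$, replace $\beta_{j-1}$ by $\beta_{j-1}-\sfd\gamma$, which preserves the equation $\sfd\beta_{j-1}=\delta\beta_{j-2}$, and repeat the argument. At $j=0$, injectivity of $\delta$ gives $\chi|_{\gt s}=\sfd\gamma$.
\end{proof}

\begin{Rem}\label{rem:levels}
For $p\ge1$, the levels $j\le p-1$ suffice for this conclusion. Indeed, take $\gt s_p=\gt m'_p$. By Whitehead's lemma, the 2-cocycle $\delta\beta_{p-1}$ has a unique primitive there. This primitive is $\gt k$-invariant by uniqueness, and it vanishes on $\gt k=[\gt k,\gt k]$. For $p=2$, the theorem thus uses only the two curvings. It therefore applies equally to $H$-basic bundle 2-gerbes in the format of Refs.\,\cite{Ste,S17}.
\end{Rem}

\begin{Cor}\label{cor:iff}
Let $\g^\ev$ be semisimple, and let $\gt t$ contain no non-zero invariant vector. For a cocycle $\chi\in C^3(\g)$, the following are equivalent:
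\begin{enumerate}
\item the class of $\chi|_{\g^\ev}$ in $H^3(\g^\ev,\bR)$ vanishes;
\item $\chi$ has a CaE super-1-gerbe that contracts to the Siegel gerbe;
\item $\chi$ has a CaE super-1-gerbe.
\end{enumerate}
\end{Cor}

\begin{proof}
Clearly (2) implies (3), and (3) implies (1) by Theorem \ref{thm:obs} with $\gt k=0$. Assume (1). By Theorem \ref{thm:gerbe}, it suffices to find a primitive of $\chi$ in $C^2(\g)$.

Write $\chi|_{\g^\ev}=\sfd\gamma$, with $\gamma$ chosen $H$-invariant. For $J\in\h$, Cartan's formula shows that $\gamma(J,\cdot\,)$ is a closed 1-cochain on $\g^\ev$, so it vanishes. Thus $\gamma$, extended by zero, lies in $C^2(\g)$. Subtracting $\sfd\gamma$, we may assume that $\chi|_{\g^\ev}=0$.

The equation $\sfd\chi=0$ now says that $X\mapsto\chi(X,\cdot,\cdot)|_{\gt q}$ is a 1-cocycle of $\g^\ev$ with values in the 2-cochains on $\gt q$. By Whitehead's lemma, it equals $X\mapsto X\cdot b$ for some $b$. It vanishes on $\h$, so $b$ is $H$-invariant. Extend $b$ by zero. Then $\chi-\sfd b$ vanishes on three even arguments, and also on one even and two odd arguments. Being even, it is zero.
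\end{proof}

On $\AdS_2\times\bS^2$ and $\AdS_5\times\bS^5$ there is no invariant 3-form on $\gt p$. Hence \emph{every} 3-cocycle on these superspaces satisfies (1), including those of Refs.\,\cite{Zhou,MT}. In other familiar backgrounds the obstruction is present.

\begin{Cor}
There is no CaE super-1-gerbe for the superstring in $\AdS_3\times\bS^3$ with non-zero Neveu--Schwarz flux \cite{CZ}. There is no CaE super-2-gerbe for the M2-brane in $\AdS_4\times\bS^7$ or $\AdS_7\times\bS^4$ \cite{dWPPS}.
\end{Cor}

\begin{proof}
In the first case, the bosonic part of $\chi$ contains a non-zero multiple of the volume form of $\bS^3=({\rm SU}(2)\times{\rm SU}(2))/{\rm SU}(2)$. On one factor $\gt s=\gt{su}(2)$, it restricts to a non-zero multiple of the Cartan 3-cocycle, which is not exact. Apply Theorem \ref{thm:obs} with $\gt k=0$.

For the M2-brane, take $(\gt s,\gt k)=(\g^\ev,\h)$. This pair is
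\[
\big(\gt{so}(3,2)\oplus\gt{so}(8),\ \gt{so}(3,1)\oplus\gt{so}(7)\big)\quad\text{or}\quad\big(\gt{so}(6,2)\oplus\gt{so}(5),\ \gt{so}(6,1)\oplus\gt{so}(4)\big)\,.
\]
Both algebras in each pair are semisimple. The pairs are symmetric, so the differential of $C^\bullet(\gt s,\gt k)$ vanishes. The restriction $\chi|_{\gt s}$ is the Freund--Rubin flux, a non-zero multiple of the volume form of the four-dimensional factor. It is therefore not exact.
\end{proof}

\section{Conclusions \& Outlook}\label{sec:out}

We have shown that a CaE supergerbe can always be made compatible with an \.In\"on\"u--Wigner contraction, in any degree and with any graded limit, once decoupling generators are admitted. For the superstring in $\AdS_2\times\bS^2$ and $\AdS_5\times\bS^5$, this settles the problem left open in Refs.\,\cite{S18a,S18b} with no change to the cocycle or to the supertarget. A split abelian extension and Siegel's primitive suffice. What does limit the programme is a cohomology class of the bosonic symmetry algebra. When it is non-zero, as for the M2-brane in its anti-de Sitter backgrounds, one has to give up either finite-dimensionality or some of the homogeneity required in Definition \ref{def:gerbe}.

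Three questions remain. We have not tried to minimise the module $V$, and Proposition \ref{prop:nomin} shows only that some spectators are needed. For $p\ge2$, Theorem \ref{thm:obs} is a necessary condition for existence, and we do not claim that it is sufficient. Finally, we have not examined the $\kappa$-equivariant structures of Refs.\,\cite{S18b,S20}. Our construction leaves the action functional, and hence its $\kappa$-symmetry, unchanged at each radius. Whether those structures can be chosen to converge together with the gerbe is open for $p\ge1$.

\appendix

\section{Conventions for \& facts about cochains and hypercovers}

We use the {\bf even rule} \cite[\S1.7]{DM}. Multilinear identities on a supervector space $U$ are written for even elements of $U\otimes\Lambda$, where $\Lambda$ is an arbitrary Grassmann algebra. They then carry no parity signs, and `symmetric' means graded-symmetric. The differential is
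\[
\sfd\omega(X_0,\dots,X_n)=\sum_{k<l}(-1)^{k+l}\omega([X_k,X_l],\dots)\,,
\]
where the dots stand for the remaining arguments in order. In degrees $2$ and $3$, with cyclic sums over $X_1,X_2,X_3$, this reads
\begin{align}
\sfd B(X_1,X_2,X_3)&=-\cyc B([X_1,X_2],X_3)\,,\nonumber\\
\sfd\chi(X_1,X_2,X_3,Z)&=-\cyc\big(\chi([X_1,X_2],X_3,Z)+\chi(X_1,X_2,[X_3,Z])\big)\,.\label{eq:d3}
\end{align}

The first lemma is the polynomial Poincar\'e lemma for 2-forms.

\begin{Lem}\label{lem:koszul}
For $\psi\in U^*\otimes S^{b+1}U^*$ and $T\in\Lambda^2U^*\otimes S^bU^*$, $b\ge1$, put
\begin{align*}
\partial\psi(X,Y;\dots)&=\psi(Y;X,\dots)-\psi(X;Y,\dots)\,,\\
\partial T(X_1,X_2,X_3;\dots)&=\cyc T(X_1,X_2;X_3,\dots)\,.
\end{align*}
If $\partial T=0$, then $T=\partial\psi$, where
\[
\psi(Y;Z,\dots,Z)=\tfrac{b+1}{b+2}\,T(Z,Y;Z,\dots,Z)\,.
\]
In particular, $\psi$ is invariant if $T$ is.
\end{Lem}

\begin{proof}
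Polarisation gives
\[
(b+2)\,\psi(Y;X,Z,\dots,Z)=T(X,Y;Z,\dots,Z)+b\,T(Z,Y;X,Z,\dots,Z)\,.
\]
Subtract the same expression with $X$ and $Y$ exchanged. The first terms contribute $2\,T(X,Y;Z,\dots,Z)$. Since $\partial T=0$, the second terms contribute $b\,T(X,Y;Z,\dots,Z)$.
\end{proof}

\begin{Lem}\label{lem:cell}
Let $G_{-1},\dots,G_{j-1}$ be a hypercover.
\begin{enumerate}
\item $M_j$ is an $H$-supergroup, and $M_j/H$ is the space of matching families of the $G_l/H$.
\item If the hypercover is weighted and the maps $\g_l\to\gt m_l$ are strict, then $\gr\gt m_j$ is the algebra of matching families of the $\gr\g_l$.
\item For a hypercover of semisimple Lie algebras, the algebra of matching families is semisimple.
\item Let $\gt a_\bullet\to\gt b_\bullet$ be a morphism of hypercovers over the same base. If $\gt a_l\to\gt m_l(\gt a)\times_{\gt m_l(\gt b)}\gt b_l$ is onto for all $l\le j$, then $\gt a_j\to\gt b_j$ is onto.
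\end{enumerate}
\end{Lem}

\begin{proof}
For a subcomplex $K$ of the boundary of the $j$-simplex, let $G(K)$ consist of the face-compatible families $(x_\sigma)_{\sigma\in K}$ with $x_\sigma\in G_{\dim\sigma}$. The empty simplex is included. Then $G(\emptyset)=G$, and the whole boundary gives $M_j$. Attaching an $l$-simplex replaces $G(K)$ by $G(K)\times_{M_l}G_l$. We argue by induction on $j$ and on the number of simplices.

For (1), a fibre product along an extension is an $H$-supergroup, and it commutes with the quotient by the free action of $H$.

For (2), strictness makes the sequence
\[
0\to F_i\big(\g(K)\times_{\gt m_l}\g_l\big)\to F_i\g(K)\oplus F_i\g_l\to F_i\gt m_l\to0
\]
exact for all $i$. So $\gr$ commutes with the fibre product.

For (3), the fibre product is an extension of $\g(K)$ by an ideal of $\g_l$, and both are semisimple.

For (4), take $(y,z)\in\gt b(K)\times_{\gt m_l(\gt b)}\gt b_l$. Lift $y$ to $x\in\gt a(K)$. Then lift to $\gt a_l$ the pair formed by $z$ and the restriction of $x$ to the boundary of the new simplex. Hence $\gt m_j(\gt a)\to\gt m_j(\gt b)$ is onto, and the hypothesis at $l=j$ gives the claim.
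\end{proof}

\end{document}
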